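\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\md}{\mathrm d}
\newcommand{\F}{\mathsf F}
\newcommand{\Sp}{\mathsf S}
\newcommand{\En}{\mathcal E}
\newcommand{\Leb}{\mathcal L}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dv}{div}

\title{Sharp matching tails for stationary point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
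\maketitle

\begin{abstract}
We show that a stationary point process of unit intensity in $\R^d$ with spectral measure $\Sp$ can be matched to the lattice so that the typical distance $X$ satisfies
\[
\E\big(X^2\1[X>Ct]\big)\le C\int_{|k|\le 1/t}|k|^{-2}\,\Sp(\md k),\qquad t\ge1,
\]
whenever the right-hand side is finite. The inequality is sharp up to the dimensional constant $C$. Thus a structure factor of order $|k|^\alpha$, $\alpha>2-d$, gives a tail of order $t^{-d-\alpha}$, and every stealthy process is a bounded perturbation of the lattice. The inequality comes from an estimate in terms of the smoothed electric field, which also gives a necessary and sufficient condition for being an $L^p$-perturbed lattice, for all $1<p<\infty$ and all $d$. For the Ginibre ensemble and the zeros of the Gaussian entire function we obtain the optimal tail $\exp(-ct^4)$.
\end{abstract}

\noindent\textsc{Keywords:} Hyperuniformity, invariant matching, perturbed lattice, spectral measure, Coulomb energy, stealthy process.

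\medskip
\noindent\textsc{MSC2020 Classification:} 60G55, 49Q22; 60D05, 42B20.

\section{Introduction}

Since the work of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}, dimension $2$ has been known to be critical for matching independent random points. In infinite volume, the question is whether a stationary point process can be written as $\sum_{z\in\Z^d}\delta_{z+\xi_z}$ with a stationary family $(\xi_z)$, and how light the tail of $X=|\xi_0|$ can be made. For the Poisson process, $\E X^{d/2}$ is necessarily infinite if $d\le2$, while the tail $\exp(-ct^d)$ can be reached if $d\ge3$; see \cite{HPPS,MT}.

Lachi\`eze-Rey and Yogeshwaran \cite{LY} asked what can be deduced from the second order structure alone. For a process with integrable reduced pair correlation measure $\beta$, they obtained a matching with
\begin{equation}\label{e:known}
\E X^2<\infty
\end{equation}
in two cases: when $d\ge3$, and when $d=2$, the process is hyperuniform (HU) and $\int\ln(1+|x|)\,|\beta|(\md x)<\infty$. Huesmann and Lebl\'e \cite{HL} proved \eqref{e:known} under the weaker assumption of finite regularized Coulomb energy. Butez, Dallaporta and Garc\'ia-Zelada \cite{BDG} obtained moments of order $p>2$, assuming bounds on the $p$-th centered moments of the number of points in cubes.

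We show that the second order structure contains much more information than \eqref{e:known}. The quadratic cost of the pairs longer than $Ct$ is bounded by the Coulomb energy carried by wavelengths longer than $t$, for one matching and all $t$ at once. For instance, in $d\ge3$ the hypothesis of \cite{LY} already gives $\pr(X>t)=O(t^{-d})$. In the plane, replacing their logarithm by $|x|^\alpha$, $0<\alpha<2$, gives $\E X^{2+\alpha}<\infty$. If long wavelengths carry no energy at all, $X$ is bounded, which answers a question from \cite[Section 5.2.1]{LRsurvey}.

Finite energy is not necessary for \eqref{e:known}, see \cite{HL}. Our method also identifies the exact condition, for every exponent $1<p<\infty$. It involves only the probability that the electric field of the configuration, smoothed at scale $r$, exceeds $r$ at the origin. Estimating this probability in examples, we find the optimal matching tails for the Ginibre ensemble and the zeros of the Gaussian entire function (GEF). We also find that the logarithmic condition of \cite{LY} is necessary for planar determinantal processes.

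\medskip
\noindent{\bf Plan of the paper:} Section \ref{s:prelim} fixes the terminology and gives two toy examples. Section \ref{s:main} contains the spectral bound, the ideas of the proof and the relation to earlier work. The characterization follows in Section \ref{s:field} and the planar examples in Section \ref{s:examples}. The theorems are proved in Section \ref{s:proofs}.

\subsection{Preliminaries}\label{s:prelim}

We refer to \cite{DVJ,HKPV,LRsurvey} for background. A point process $\mu$ is a random locally finite counting measure on $\R^d$, $d\ge1$, and multiple points are allowed. {\bf All point processes are stationary and of unit intensity.} We write $\mu(f)=\int f\,\md\mu$, $\Leb$ for Lebesgue measure, $B(x,r)$ for an open ball, $B_r=B(0,r)$, and $\|Y\|_q=(\E|Y|^q)^{1/q}$. By the ergodic theorem, $\mu(B_R)/\Leb(B_R)$ has an almost sure finite limit, called the \emph{density} of $\mu$.

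A \emph{matching} of $\mu$ (to the lattice) is a $\Z^d$-stationary family of random vectors $(\xi_z)_{z\in\Z^d}$ such that $\sum_z\delta_{z+\xi_z}$ has the law of $\mu$. Its \emph{typical distance} is $X=|\xi_0|$, and $\mu$ is an \emph{$L^p$-perturbed lattice} if $X\in L^p$ for some matching. As in \cite{LY}, matchings may use extra randomness. Every matching satisfies
\begin{equation}\label{e:hole}
\pr(X\ge t)\ge\pr(\mu(B_t)=0).
\end{equation}
Given independent matchings $\xi,\xi'$ of two processes and an independent uniform $\eta\in[0,1)^d$, the pairs $(z+\eta+\xi_z,\,z+\eta+\xi'_z)$ form an $\R^d$-invariant matching between independent copies of the two processes, with typical distance at most $X+X'$. We therefore only discuss the lattice.

If $\E\mu(B_1)^2<\infty$, the \emph{spectral measure} of $\mu$ is the non-negative, locally finite measure $\Sp$ such that, for Schwartz functions $f$,
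\begin{equation}\label{e:spec}
\var\mu(f)=(2\pi)^{-d}\int|\hat f|^2\,\md\Sp,\qquad \hat f(k)=\int e^{-ik\cdot x}f(x)\,\md x.
\end{equation}
Local square integrability is assumed whenever $\Sp$ appears. If the reduced pair correlation measure (RPCM) $\beta$ is integrable, i.e. $|\beta|(\R^d)<\infty$, then $\Sp$ has the bounded density
\begin{equation}\label{e:sf}
S(k)=1+\int\cos(k\cdot x)\,\beta(\md x),
\end{equation}
the \emph{structure factor}. In that case hyperuniformity, i.e. $\var\mu(B_r)=o(r^d)$, is equivalent to $\beta(\R^d)=-1$. The process is \emph{stealthy} if $\Sp(B_\varepsilon)=0$ for some $\varepsilon>0$. The \emph{energy above scale $t$} is
\[
\En(t):=\int_{|k|\le1/t}|k|^{-2}\,\Sp(\md k),
\]
which is infinite if $\Sp(\{0\})>0$. In the plane, $\En(1)<\infty$ is the spectral condition of \cite{SWY}, and it is equivalent to finite regularized Coulomb energy \cite{HL}.

The next two examples will show that our bounds are sharp. Both are non-ergodic mixtures over a random scale $L\in\{4,8,16,\dots\}$.

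\begin{example}\label{ex:stripes}
Assume $\E L^2<\infty$. Given $L$, shift the set
\[
\{(n/2+Lm,\,z):\ 0\le n<L,\ n,m\in\Z,\ z\in\Z^{d-1}\}
\]
by a uniform vector of $[0,L)^d$. The conditional intensity is $1$, so $\Sp$ is the mean of the conditional spectral measures. In $\{|k|\le1\}$ these consist of atoms of mass $(2\pi)^dc_j^2$ at the points $(2\pi j/L,0,\dots,0)$, $0<|j|\le L/2\pi$, where
\[
c_j=\Big|\frac1L\sum_{n=0}^{L-1}e^{-i\pi jn/L}\Big|=\frac{|\sin(\pi j/2)|}{L|\sin(\pi j/2L)|}\le\frac1{|j|},\qquad c_1\ge\frac2\pi .
\]
Hence $\En(t)\asymp\E(L^2\1[L\ge2\pi t])$ for $t\ge1$, and $\Sp(B_\varepsilon)\le C\,\pr(L\ge2\pi/\varepsilon)$ for $\varepsilon\le1$. Given $L$, the ball $B_{L/8}$ is empty with probability at least $1/4$. By \eqref{e:hole}, every matching satisfies
\[
\E\big(X^2\1[X\ge t/2]\big)\ge\tfrac1{256}\E\big(L^2\1[L\ge4t]\big)\ge c\,\En(t),\qquad t\ge1.
\]
If $\pr(L=2^j)$ is proportional to $2^{-ja}$ with $a>2$, then $\Sp(B_\varepsilon)=O(\varepsilon^a)$, and every matching has $\pr(X\ge t)\ge c_at^{-a}$ for $t\ge1$.
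\end{example}

\begin{example}\label{ex:cox}
Given $L$, take a uniformly shifted grid of cubes of side $L$. Give each cube intensity $0$ or $2$ by independent fair coin tosses, and let $\mu$ be the resulting Cox process. Its RPCM has density $\E\prod_i(1-|x_i|/L)_+$ and total mass $\E L^d$. Given $L$, the ball $B_{L/4}$ is empty with probability at least $2^{-d-1}$. Choose $L$ with $\E L^d<\infty$ and $\E L^p=\infty$ for all $p>d$. Then $\beta$ is integrable, and $\mu$ is not an $L^p$-perturbed lattice for any $p>d$.
\end{example}

\section{Main results}\label{s:main}

Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and may change between occurrences. We start with the spectral bound.

\begin{theorem}\label{t:main}
Let $d\ge1$ and let $\mu$ be a point process with $\En(1)<\infty$. Then $\mu$ has a matching such that
\begin{equation}\label{e:main}
\E\big(X^2\1[X>Ct]\big)\le C\,\En(t)\qquad\text{for all }t\ge1.
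\end{equation}
\end{theorem}

The case $t=1$ gives \eqref{e:known}, and so recovers the second moment bounds of \cite{LY,HL}. The other values of $t$ give the following.

\begin{corollary}\label{c:spec}
Under each assumption below, $\En(1)<\infty$ and the matching of Theorem \ref{t:main} has the stated property.
\begin{enumerate}
\item If $\Sp(B_\varepsilon)=O(\varepsilon^a)$ as $\varepsilon\to0$ for some $a>2$, then $\pr(X>t)=O(t^{-a})$.
\item If $\int_{|k|\le1}|k|^{-p}\,\Sp(\md k)<\infty$ for some $p\ge2$, then $\E X^p<\infty$.
\item If $\Sp(B_\varepsilon)=0$ for some $\varepsilon\in(0,1]$, then $X\le C/\varepsilon$ almost surely. Thus every stealthy point process is an $L^\infty$-perturbed lattice.
\end{enumerate}
\end{corollary}

In the setting of \cite[Theorems 1 and 2]{LY} this reads as follows.

\begin{corollary}\label{c:beta}
Let $\mu$ have an integrable RPCM $\beta$.
\begin{enumerate}
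\item If $d\ge3$, there is a matching with $\pr(X>t)=O(t^{-d})$.
\item Let $d\ge2$, let $\mu$ be HU and assume $\int|x|^\alpha|\beta|(\md x)<\infty$. If $0<\alpha<2$, then $\mu$ is an $L^{d+\alpha}$-perturbed lattice. If $\alpha=2$, there is a matching with $\pr(X>t)=O(t^{-d-2})$.
\end{enumerate}
\end{corollary}

\begin{remark}
In Example \ref{ex:stripes} the reverse of \eqref{e:main} holds, up to constants, for every matching and every admissible law of $L$. The same example shows that the rate in Corollary \ref{c:spec}(1) is optimal for each $a>2$. By Example \ref{ex:cox}, the exponent $d$ in Corollary \ref{c:beta}(1) cannot be increased. Under that hypothesis, \cite{LY} gives \eqref{e:known} and, through the scheme of \cite{HPPS}, the tail $O(t^{-d/2})$.
\end{remark}

\begin{remark}
Since $\widehat{\1_{B_r}}\ge\Leb(B_r)/2$ on $B_{1/r}$, we have $\Sp(B_{1/r})\le Cr^{-2d}\var\mu(B_r)$. So a number variance $O(r^{d-\alpha})$ with $d+\alpha>2$ gives the tail $O(t^{-d-\alpha})$. For planar HU processes of class I, i.e. $\alpha=1$, this is $O(t^{-3})$.
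\end{remark}

\paragraph{Proof Ideas.} Let $v$ be a vector field with $\dv v=\mu-\Leb$. If the mean of $|v|$ on a ball of radius $s$ is a small multiple of $s$, then the flux through the ball is small compared with its volume. When such a radius can be chosen at every point and varies slowly, Hall's marriage theorem gives a matching that moves each point by a multiple of the local radius (Proposition \ref{p:hall}).

The main step is to find this radius from the \emph{low frequencies of $v$ only}. The frequencies above $1/r$ contribute at most $r$ times the local density of $\mu$ to the mean of $|v|$, because $\mu$ is non-negative. The local density is in turn controlled by the mean of $|v|$, through the divergence theorem. When $r$ is a small fraction of $s$, these two inequalities together bound both quantities (Lemma \ref{l:local}). This is why no moment assumption at small scales is needed. For the converse in Section \ref{s:field}, we write the smoothed field as a singular integral of the flux of a given matching, and treat short and long pairs with different exponents.

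\paragraph{Comparison with literature.} The results closest to Theorem \ref{t:main} are those of \cite{LY,HL,BDG} recalled above. They bound transport costs in finite boxes, by Fourier analysis, screening and dyadic subdivision respectively. The closest method is that of Sodin and Tsirelson. The combination of a Lipschitz radius, a Whitney partition of unity and the marriage theorem comes from \cite{ST2}, and Proposition \ref{p:hall} is a variant of their main lemma, with an averaged bound on a field in place of a pointwise bound on a potential. In \cite{STu} they relate bounded displacement of deterministic measures to bounded mollified vector fields.

Stationary electric fields are studied in \cite{SWY}. The approximation of a transport by a smoothed field is central to \cite{AST} and, above a random radius, to \cite{GHO}. Band-limited test functions were used in \cite{GL} to show that stealthy processes have bounded holes. The truncation in Section \ref{s:spectral} is the classical Marcinkiewicz argument; see \cite{Ledoux} for a related use of truncation in Sobolev inequalities. Matchings whose tail follows the hole probability were built for i.i.d. perturbed lattices in \cite{ESY}, and we make our matching invariant in the same way as there.

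We do not construct factor matchings, and we do not improve the known bounds of order at most one, such as those for the planar Poisson process.

\subsection{Characterization of $L^p$-perturbed lattices}\label{s:field}

Let $\D=\{1,2,4,\dots\}$, and write $h_s(x)=s^{-d}h(x/s)$ for the dilates of a function $h$. In each dimension, fix a real radial Schwartz function $\varphi$ with $\1_{B_{1/2}}\le\hat\varphi\le\1_{B_1}$. Put $\psi(x)=x\varphi(x)$ and, for $0<r<R$,
\[
K_{r,R}:=\int_r^R\psi_u\,\md u,\qquad \F_{r,R}:=K_{r,R}*\mu .
\]
The kernel $K_{r,R}$ is an odd Schwartz vector field. Since $\hat\psi=i\nabla\hat\varphi$,
\begin{equation}\label{e:Khat}
\widehat{K_{r,R}}(k)=-\frac{ik}{|k|^2}\big(\hat\varphi(rk)-\hat\varphi(Rk)\big),\qquad \dv K_{r,R}=\varphi_r-\varphi_R .
\end{equation}
Thus $\F_{r,R}$ is the electric field of $\mu$, smoothed at scale $r$ and screened at scale $R$. We say that $\mu$ \emph{has a field} if its density is almost surely $1$ and $\F_{1,R}(0)$ converges in probability as $R\to\infty$ in $\D$. We then set
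\[
\F_r:=\lim_{R\to\infty}\F_{r,R}(0),\qquad r\in\D.
\]
The next two theorems require no second moments.

\begin{theorem}\label{t:field}
Suppose that $\mu$ has a field and $\sum_{r\in\D}\pr(|\F_r|>r)<\infty$. Then $\mu$ has a matching such that
\begin{equation}\label{e:field}
\pr(X>Ct)\le C\sum_{r\in\D,\ r\ge t}\pr(|\F_r|>r)\qquad\text{for all }t\ge1.
\end{equation}
\end{theorem}

\begin{theorem}\label{t:char}
Let $d\ge1$ and $1<p<\infty$. A point process is an $L^p$-perturbed lattice if and only if it has a field and
\[
\Sigma_p:=\sum_{r\in\D}r^p\,\pr(|\F_r|>r)<\infty .
\]
In that case $1+\inf\E X^p\asymp1+\Sigma_p$, where the infimum is over all matchings and the constants depend only on $d$ and $p$.
\end{theorem}

In the plane, finite energy implies \eqref{e:known} \cite{HL}, \eqref{e:known} implies hyperuniformity \cite{DFHL}, and neither implication can be reversed \cite[Theorem 2]{HL}. Theorem \ref{t:char} with $p=2$ gives the exact condition in between. It also shows that only heavy overcrowding can separate \eqref{e:known} from finite energy. The next statement was known in the plane under an almost sure bound on the number of points in unit balls \cite[Theorem 3]{HL}.

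\begin{theorem}\label{t:crowd}
Assume that $\sum_{s\in\D}s\,\big\|(s^{-d}\mu(B_s)-M)_+\big\|_2<\infty$ for some $M>0$. Then $\mu$ is an $L^2$-perturbed lattice if and only if $\En(1)<\infty$.
\end{theorem}

\subsection{Examples of planar HU processes}\label{s:examples}

\subsubsection{Determinantal processes}

The necessity of the logarithmic condition is left open in \cite{LY}. For determinantal processes we settle it; the ``if'' part below is from \cite{LY}.

\begin{corollary}\label{c:dpp}
A planar determinantal process with Hermitian kernel is an $L^2$-perturbed lattice if and only if it is HU and $\int\ln(1+|x|)\,|\beta|(\md x)<\infty$.
\end{corollary}

\subsubsection{Ginibre ensemble, Gaussian zeros and Coulomb gases}

At unit intensity, the Ginibre ensemble is the determinantal process on $\mathbb C$ with kernel $\exp(\pi x\bar y-\pi|x|^2/2-\pi|y|^2/2)$. The GEF is $G(z)=\sum_{n\ge0}a_n\pi^{n/2}z^n/\sqrt{n!}$, with i.i.d. standard complex Gaussian $a_n$.

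\begin{theorem}\label{t:gin}
Let $\mu$ be the Ginibre ensemble or the zero process of the GEF. Then $\mu$ has a matching with
\[
\pr(X>t)\le Ce^{-ct^4},\qquad t\ge1.
\]
\end{theorem}

For both processes $\pr(\mu(B_t)=0)\ge e^{-Ct^4}$ for $t\ge1$, see \cite{ST3} and \cite[Chapter 7]{HKPV}. By \eqref{e:hole}, the bound is optimal up to the constants. For the Ginibre ensemble, \cite{BDG} obtains each polynomial moment and asks for a sub-exponential or sub-Gaussian tail. For the GEF, \cite{ST2} gives $e^{-ct^2}$. Nazarov, Sodin and Volberg \cite{NSV} construct an allocation with tail $\exp(-ct^4(\ln t)^{-3/2})$, and note that the proof in \cite{ST2} can be modified to give $\exp(-ct^4/\ln t)$.

It is shown in \cite{LRcoulomb} that infinite volume limits of the two-dimensional Coulomb gas are $2$-hyperuniform at every temperature, so that $\Sp(B_\varepsilon)=O(\varepsilon^4)$, and \eqref{e:known} is deduced there. From the same input, Corollary \ref{c:spec}(1) gives $\pr(X>t)=O(t^{-4})$.

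\section{Proofs of the main theorems}\label{s:proofs}

Section \ref{s:hall} is deterministic. We use it in Section \ref{s:prooffield} to prove Theorem \ref{t:field}, from which all the upper bounds follow. The converse statements are proved in Section \ref{s:converse}, the spectral bounds in Section \ref{s:spectral}, and Theorem \ref{t:gin} in Section \ref{s:gin}.

\subsection{From a vector field to a matching}\label{s:hall}

For $v\in L^1_{\rm loc}(\R^d;\R^d)$, the equation $\dv v=\mu-\Leb$ means that
\begin{equation}\label{e:div}
\mu(f)=\int f-\int v\cdot\nabla f,\qquad f\in C_c^\infty(\R^d).
\end{equation}

\begin{proposition}\label{p:hall}
There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. Let $\mu$ be a locally finite counting measure, let $v$ satisfy \eqref{e:div}, and let $\rho:\R^d\to[1,\infty)$ be $\frac14$-Lipschitz with
\begin{equation}\label{e:small}
\int_{B(x,\rho(x))}|v|\le\varepsilon_0\,\rho(x)^{d+1},\qquad x\in\R^d.
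\end{equation}
Then there are vectors $(\xi_z)_{z\in\Z^d}$ with $|\xi_z|\le C\rho(z)$ and $\sum_z\delta_{z+\xi_z}\le\mu$.
\end{proposition}

\begin{proof}
If $B(x,\rho(x))$ meets $B(y,\rho(y))$, then $|\rho(x)-\rho(y)|\le(\rho(x)+\rho(y))/4$, so
\begin{equation}\label{e:ratio}
3/5\le\rho(x)/\rho(y)\le5/3 .
\end{equation}
Take a maximal family of disjoint balls $B(x_i,\rho_i/10)$ with $\rho_i=\rho(x_i)$, and put $O_i=B(x_i,\rho_i)$. By maximality and \eqref{e:ratio}, the balls $B(x_i,\rho_i/2)$ cover $\R^d$. By \eqref{e:ratio} and a volume count, each $O_i$ meets at most $C$ of the $O_j$. In particular the family is locally finite.

Fix $\theta\in C_c^\infty(B_1)$ with $\1_{B_{1/2}}\le\theta\le1$, and let
\[
\chi_i(x)=\frac{\theta((x-x_i)/\rho_i)}{\sum_j\theta((x-x_j)/\rho_j)} .
\]
Then $\chi_i\in C_c^\infty(O_i)$, $\sum_i\chi_i=1$, $\int\chi_i\ge c\rho_i^d$ and $|\nabla\chi_i|\le C/\rho_i$. For $\varepsilon_0$ small enough, \eqref{e:small} therefore gives
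\begin{equation}\label{e:flux}
\int|v|\,|\nabla\chi_i|\le\int\chi_i\qquad\text{for all }i.
\end{equation}

Let $A\subset\Z^d$ be finite. Let $I$ be the set of $i$ such that $O_i$ meets $A+[0,1]^d$, and let $J\supset I$ be the set of $j$ such that $O_j$ meets $O:=\bigcup_{i\in I}O_i$. The function $f=\sum_{j\in J}\chi_j$ equals $1$ on the open set $O$, and $\nabla\chi_i=0$ outside $O$ for $i\in I$. Hence $|\nabla f|\le\sum_{j\in J\setminus I}|\nabla\chi_j|$ everywhere. By \eqref{e:div} and \eqref{e:flux},
\[
\mu\Big(\bigcup_{j\in J}O_j\Big)\ge\mu(f)\ge\sum_{j\in J}\int\chi_j-\sum_{j\in J\setminus I}\int\chi_j=\int\sum_{i\in I}\chi_i\ge\#A .
\]
By \eqref{e:ratio}, and because $\rho\le C\rho(z)$ on $z+[0,1]^d$, the union on the left is contained in $\bigcup_{z\in A}B(z,C\rho(z))$. This is Hall's condition for the graph that joins each $z$ to the points of $\mu$ in $B(z,C\rho(z))$, counted with multiplicity. Each $z$ has finitely many neighbours, so the marriage theorem provides an injection of $\Z^d$ into these points along the edges.
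\end{proof}

\subsection{Proof of Theorem \ref{t:field}}\label{s:prooffield}

We first collect some elementary bounds. For $s\in\D$ put
\[
\Theta(x,s):=\sup_{u\in\D,\ u\ge s}u^{-d}\mu(B(x,u)).
\]
Almost surely this is finite for all $x$ and $s$, since $\mu$ has a finite density. Writing the radial function $\varphi$ as a superposition of indicators of balls, dominated convergence gives, for any stationary point process,
\begin{equation}\label{e:dens}
\mu(\varphi_R)\ \text{ converges a.s. to the density of $\mu$ as }R\to\infty .
\end{equation}
Let $w(x)=(1+|x|)^{-d-1}$, so that every Schwartz function is bounded by a multiple of $w$. For $s\in\D$ we have
\begin{align}
\mu*w_u(y)&\le C\max(1,s/u)^d\,\Theta(x,s), && u>0,\ y\in B(x,3s),\label{e:w1}\\
\int_{B(x,2s)}\mu*w_u&\le Cs^d\,\Theta(x,s), && 0<u\le s.\label{e:w2}
\end{align}
For $u\ge s$, \eqref{e:w1} follows from $w_u(y-\cdot)\le Cw_u(x-\cdot)$ by summing over dyadic annuli around $x$. For $u<s$, use $w_u\le(s/u)^dw_s$. The bound \eqref{e:w2} follows from \eqref{e:w1} and $\1_{B_{2s}}*w_u\le Cs^dw_s$, which one checks separately inside and outside $B_{4s}$. We also record that any non-negative measure $\nu$ satisfies
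\begin{equation}\label{e:w3}
\nu(w_s)\le C\int s^{-d}\nu(B(y,s))\,w_s(y)\,\md y,\qquad s>0,
\end{equation}
because $w_s$ varies by a bounded factor on balls of radius $s$.

The proof rests on two lemmas, in which $\mu$ is assumed to have a field.

\begin{lemma}\label{l:field}
There is a deterministic sequence $R_n\to\infty$ in $\D$ such that, almost surely, for every $r\in\D$ the fields $\F_{r,R_n}$ converge locally uniformly to a continuous field $\F_r(\cdot)$. For each $y$, $\F_r(y)$ has the law of $\F_r$. Moreover
\begin{equation}\label{e:v}
v:=\F_r(\cdot)+\int_0^r\mu*\psi_u\,\md u
\end{equation}
is locally integrable, does not depend on $r\in\D$, and satisfies \eqref{e:div}.
\end{lemma}

Let $\delta$ be such that $1/\delta\in\D$. Call a pair $(y,s)$ \emph{bad} if
\[
s\in\D,\qquad s\ge1/\delta,\qquad y\in\delta^{d+1}s\,\Z^d,\qquad|\F_{\delta s}(y)|>\delta s .
\]

\begin{lemma}\label{l:local}
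There are $\delta_0,C_0>0$, depending only on $d$, such that for $\delta\le\delta_0$ the following holds almost surely. Let $x\in\R^d$ and $s_0\in\D$ with $s_0\ge1/\delta$. If no bad pair $(y,s)$ has $s\ge s_0$ and $y\in B(x,3s)$, then
\[
\int_{B(x,2s_0)}|v|\le C_0\,\delta\,s_0^{d+1}.
\]
\end{lemma}

We derive the theorem first and return to the lemmas afterwards.

\begin{proof}[Proof of Theorem \ref{t:field}]
Fix $\delta\le\min(\delta_0,\varepsilon_0/C_0)$ with $1/\delta\in\D$, depending only on $d$. Write $\Pi(t)=\sum_{r\in\D,\,r\ge t}\pr(|\F_r|>r)$, which tends to $0$.

\smallskip
\noindent\underline{First step: the radius.} Define
\[
\rho(x):=\max\Big(\frac1\delta,\ \sup_{(y,s)\text{ bad}}\big(3s-\tfrac14|x-y|\big)\Big).
\]
If $t\ge1$ and $\rho(x)>3t/\delta$, there is a bad pair with $\delta s>t$ and $|x-y|<12s$. For each $s$, at most $C$ points of $\delta^{d+1}s\Z^d$ lie in $B(x,12s)$. A union bound gives
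\begin{equation}\label{e:rhotail}
\pr(\rho(x)>3t/\delta)\le C\,\Pi(t),\qquad x\in\R^d,\ t\ge1.
\end{equation}
So almost surely $\rho(0)<\infty$, and then $\rho$ is finite everywhere and $\frac14$-Lipschitz.

\smallskip
\noindent\underline{Second step: an injection.} Given $x$, let $s_0\in\D$ satisfy $s_0\le\rho(x)<2s_0$. Then $s_0\ge1/\delta$. A bad pair with $y\in B(x,3s)$ forces $\rho(x)\ge2s$, hence $s<s_0$. So Lemma \ref{l:local} applies and gives \eqref{e:small}. By Proposition \ref{p:hall}, almost surely there is $\xi=(\xi_z)$ with $|\xi_z|\le C\rho(z)$ such that $(\mu,\xi)$ lies in
\[
\mathcal M:=\Big\{(\nu,\xi):\ \sum_z\delta_{z+\xi_z}\le\nu\Big\}.
\]
This set is closed in the product of the space of counting measures, with the vague topology, and $(\R^d)^{\Z^d}$. Indeed it is defined by the inequalities $\sum_{z\in A}f(z+\xi_z)\le\nu(f)$, for finite $A$ and non-negative $f\in C_c(\R^d)$. Each $\rho(z)$ is a Borel function of $\mu$. By the Jankov--von Neumann selection theorem, $\xi$ can be chosen as a measurable function of $\mu$ outside a null set.

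\smallskip
\noindent\underline{Third step: invariance and surjectivity.} Shift the pair $(\mu,\xi)$ by an independent uniform element of $\{1,\dots,n\}^d$. The shifted pair lies in $\mathcal M$ and its first component has the law of $\mu$. By \eqref{e:rhotail}, each coordinate of its second component exceeds $Ct$ in norm with probability at most $C\,\Pi(t)$. These laws are therefore tight as $n\to\infty$. A subsequential limit $(\mu',\xi')$ is $\Z^d$-stationary and lies in $\mathcal M$. Also $\mu'$ has the law of $\mu$, and $\pr(|\xi'_0|>Ct)\le C\,\Pi(t)$ by the portmanteau theorem.

For a cube $Q=m+[0,1)^d$ with $m\in\Z^d$, stationarity gives
\[
\E\sum_z\delta_{z+\xi'_z}(Q)=\sum_z\pr(\xi'_0\in Q-z)=1=\E\mu'(Q).
\]
Since $\sum_z\delta_{z+\xi'_z}\le\mu'$, the two measures coincide almost surely. Thus $\xi'$ is a matching.
\end{proof}

Both lemmas use two further estimates. Since $|\nabla^2\psi_u|\le Cu^{-2}w_u$, \eqref{e:w1} gives, uniformly in $R$,
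\begin{equation}\label{e:hess}
\sup_{B(x,3s)}|\nabla^2\F_{r,R}|\le C\,(s/r)^d\,\frac{\Theta(x,s)}r,\qquad r\le s.
\end{equation}
Next, for a $C^2$ map $g$ on a closed cube $Q$ of side $h$,
\begin{equation}\label{e:interp}
\sup_Q|g|\le\max_{\text{vertices of }Q}|g|+Ch^2\sup_Q|\nabla^2g| .
\end{equation}
To see this, write $y\in Q$ as a convex combination of the vertices and use Taylor's formula at $y$; the first order terms cancel.

\begin{proof}[Proof of Lemma \ref{l:field}]
By stationarity, $\F_{1,R}(y)$ converges in probability for every $y$. A diagonal argument gives a sequence $R_n$ along which it converges almost surely for all $y\in\mathbb Q^d$. Apply \eqref{e:interp} and \eqref{e:hess} to $g=\F_{1,R_n}-\F_{1,R_m}$ on the cubes of the grid $h\Z^d$, with $h$ small and rational. For $s\in\D$ this gives
\[
\limsup_{n,m\to\infty}\ \sup_{B_{2s}}|\F_{1,R_n}-\F_{1,R_m}|\le Ch^2s^d\,\Theta(0,s).
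\]
Letting $h\to0$ proves locally uniform convergence for $r=1$. The general case follows from $\F_{r,R}=\F_{1,R}-\F_{1,r}$, and the claim on the law follows from stationarity.

By \eqref{e:w2}, the integral in \eqref{e:v} converges absolutely in $L^1_{\rm loc}$. It is clear from the definition of $\F_{r,R}$ that $v$ does not depend on $r$. For $f\in C_c^\infty$ and $0<r<R$, \eqref{e:Khat} gives
\[
-\int\F_{r,R}\cdot\nabla f=\mu(f*\varphi_r)-\int f\,(\mu*\varphi_R).
\]
As $r\to0$, $f*\varphi_r\to f$ in the Schwartz space, so the first term tends to $\mu(f)$. As $R\to\infty$ in $\D$, $\mu*\varphi_R(0)\to1$ by \eqref{e:dens}, and $|\nabla(\mu*\varphi_R)|\le C\Theta(0,1)/R$ on $B_{3R}$ by \eqref{e:w1}. So $\mu*\varphi_R\to1$ locally uniformly. Taking $r\to0$ and $R=R_n\to\infty$ gives \eqref{e:div}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:local}]
The constants in this proof do not depend on $\delta$. Put $\Theta=\Theta(x,s_0)<\infty$. Let $s\in\D$ with $s\ge s_0$, so that $\Theta(x,s)\le\Theta$, and put $r=\delta s$ and $h=\delta^{d+1}s$.

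If $\delta_0$ is small, every cube of the grid $h\Z^d$ that meets $B(x,2s)$ lies in $B(x,3s)$. By assumption, $|\F_r(\cdot)|\le r$ at its vertices. Apply \eqref{e:interp} and \eqref{e:hess} to $\F_{r,R_n}$ and let $n\to\infty$:
\[
\sup_{B(x,2s)}|\F_r(\cdot)|\le r+Ch^2\delta^{-d}\,\Theta/r\le C\delta s\,(1+\Theta).
\]
By \eqref{e:w2}, the second term of \eqref{e:v} has $L^1$ norm at most $Crs^d\Theta$ on $B(x,2s)$. Hence
\begin{equation}\label{e:vloc}
\int_{B(x,2s)}|v|\le C_1\,\delta\,s^{d+1}(1+\Theta),\qquad C_1=C_1(d).
\end{equation}
Now use \eqref{e:div} with $\1_{B(x,s)}\le f\le\1_{B(x,2s)}$ and $|\nabla f|\le2/s$. Since $\mu\ge0$,
\[
s^{-d}\mu(B(x,s))\le\Leb(B_2)+2C_1\delta\,(1+\Theta).
\]
Taking the supremum over $s\ge s_0$ gives $\Theta\le\Leb(B_2)+2C_1\delta(1+\Theta)$. If $4C_1\delta_0\le1$, then $\Theta\le2\Leb(B_2)+1$, because $\Theta$ is finite. Insert this in \eqref{e:vloc} with $s=s_0$.
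\end{proof}

\subsection{From a matching to the field: Theorems \ref{t:char} and \ref{t:crowd}}\label{s:converse}

From \eqref{e:Khat} and the choice of $\hat\varphi$, we have for $r<R$
\begin{equation}\label{e:repro}
K_{r,R}*\varphi_{r/2}=K_{r,R},\qquad K_{r,R}*\varphi_{2R}=0,
\end{equation}
and
\begin{equation}\label{e:smooth}
\F_{r,R}=\varphi_r*\F_{t,R}\qquad\text{if }2t\le r\le R/2 .
\end{equation}
When $\mu$ is locally square integrable, \eqref{e:spec} and $\int K_{r,R}=0$ also give
\begin{equation}\label{e:L2}
\E|\F_{r,R}(0)|^2=(2\pi)^{-d}\int_{k\ne0}\big(\hat\varphi(rk)-\hat\varphi(Rk)\big)^2\,\frac{\Sp(\md k)}{|k|^2}\le\En(r).
\end{equation}
Let $DK_{r,R}$ be the Jacobian matrix of $K_{r,R}$. The next lemma is an instance of Calder\'on's transference principle \cite{Calderon}.

\begin{lemma}\label{l:cz}
Let $1<q<\infty$ and let $V$ be a measurable stationary random vector field with $V(0)\in L^q$. Then $\|DK_{r,R}*V(0)\|_q\le C_q\|V(0)\|_q$, where $C_q$ depends only on $d$ and $q$.
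\end{lemma}

\begin{proof}
The Fourier multiplier of $H=DK_{r,R}$ is $|k|^{-2}(k\otimes k)(\hat\varphi(rk)-\hat\varphi(Rk))$. The Riesz transforms are bounded on $L^q(\R^d)$, so convolution with $H$ has norm at most $C_q$ on $L^q(\R^d)$, uniformly in $r$ and $R$. Hence
\[
\int_{B_{N-\sqrt N}}\E\big|H*(V\1_{B_N})(x)\big|^q\,\md x\le C_q^q\,\Leb(B_N)\,\|V(0)\|_q^q .
\]
For $x\in B_{N-\sqrt N}$, we have $\|H*(V\1_{B_N})(x)-H*V(x)\|_q\le\|V(0)\|_q\int_{|y|\ge\sqrt N}|H|$, which tends to $0$. Divide by $\Leb(B_N)$, use stationarity and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:char}]
Constants may depend on $p$ here. If $\mu$ has a field and $\Sigma_p<\infty$, multiply \eqref{e:field} by $t^p$ and sum over $t\in\D$. This gives $\E X^p\le C(1+\Sigma_p)$. Conversely, let $\xi$ be a matching with $\E X^p<\infty$.

\smallskip
\noindent\underline{First step: the flux.} Let $\eta$ be uniform in $[0,1)^d$ and independent of $\xi$. The claim only concerns the law of $\mu$, so we may take $\mu=\sum_z\delta_{z+\eta+\xi_z}$. Put
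\[
\zeta(x)=z+\eta+\xi_z-x\qquad\text{for }x\in z+\eta+[0,1)^d.
\]
The field $\zeta$ is $\R^d$-stationary, $\|\zeta(0)\|_p\le\|X\|_p+\sqrt d$, and $x\mapsto x+\zeta(x)$ sends $\Leb$ to $\mu$. So for a Schwartz function $f$,
\begin{equation}\label{e:path}
f*\mu(0)-\int f=-\int\!\!\int_0^1\nabla f(-x-\tau\zeta(x))\cdot\zeta(x)\,\md\tau\,\md x .
\end{equation}
The integral converges absolutely, with expectation of the absolute integral at most $\E|\zeta(0)|\int|\nabla f|$. Taking $f=\varphi_R$ and using \eqref{e:dens} shows that the density is $1$.

Let $I_1=[0,1]$ and $I_u=(u/2,u]$ for $u\in\D\setminus\{1\}$. Put $m_u=u^p\,\pr(|\zeta(0)|\in I_u)$, so that $\sum_{u\in\D}m_u\le C(1+\E X^p)$. For $r,u\in\D$, define the stationary fields
\[
V_r^u(y)=\int\!\!\int_0^1\varphi_{r/2}(y-x-\tau\zeta(x))\,\zeta(x)\,\1[|\zeta(x)|\in I_u]\,\md\tau\,\md x,\qquad V_r=\sum_{u\in\D}V_r^u .
\]
By \eqref{e:path} and the first identity in \eqref{e:repro},
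\begin{equation}\label{e:FV}
\F_{r,R}(0)=-DK_{r,R}*V_r(0).
\end{equation}
We have $\E|V_r^u(0)|\le Cu^{1-p}m_u$ and, deterministically,
\[
|V_r^u(0)|\le u\int\sup_{|y|\le u}|\varphi_{r/2}(x+y)|\,\md x\le Cu(1+u/r)^d .
\]
Therefore, for every $q>1$,
\begin{equation}\label{e:Vq}
\|V_r^u(0)\|_q^q\le C^q\,u^{q-p}(1+u/r)^{d(q-1)}\,m_u .
\end{equation}
From now on fix $q>1$ so close to $1$ that $b:=q+d(q-1)<p$, and put $\ell=p+1$.

\smallskip
\noindent\underline{Second step: $\mu$ has a field.} By \eqref{e:Vq} and $b<p$, $V_1(0)\in L^q$. For $R\ge2$ we have $V_R=\varphi_{R/2}*V_1$, so $V_R(0)$ converges in $L^q$ by the mean ergodic theorem. For $R<R'$ in $\D$, the second identity in \eqref{e:repro} gives $DK_{R,R'}*V_{4R'}=0$. By \eqref{e:FV} and Lemma \ref{l:cz},
\[
\|\F_{R,R'}(0)\|_q\le C\,\|V_R(0)-V_{4R'}(0)\|_q\longrightarrow0\qquad\text{as }R,R'\to\infty.
\]
Thus $\F_{1,R}(0)$ converges in $L^q$.

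\smallskip
\noindent\underline{Third step: the sum $\Sigma_p$.} In \eqref{e:FV}, split $V_r$ into the terms with $u\le r$ and those with $u>r$. Apply Markov's inequality and Lemma \ref{l:cz}, with exponent $\ell$ to the first part and exponent $q$ to the second:
\[
\pr(|\F_{r,R}(0)|>r)\le C\Big(\frac1r\sum_{u\le r}\|V_r^u(0)\|_\ell\Big)^\ell+C\Big(\frac1r\sum_{u>r}\|V_r^u(0)\|_q\Big)^q .
\]
Let $R\to\infty$ and insert \eqref{e:Vq}. This yields
\[
r^p\,\pr(|\F_r|>r)\le C\Big(\sum_{u\le r}(u/r)^{1/\ell}\,m_u^{1/\ell}\Big)^\ell+C\Big(\sum_{u>r}(r/u)^{(p-b)/q}\,m_u^{1/q}\Big)^q .
\]
In the variable $\log_2r$, both inner sums are convolutions with summable geometric sequences. Young's inequality gives $\Sigma_p\le C\sum_um_u\le C(1+\E X^p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:crowd}]
The assumption implies local square integrability. The ``if'' part is contained in Theorem \ref{t:main}, proved independently below. Let $\mu$ be an $L^2$-perturbed lattice, and let $\varrho$ be the smallest $r\in\D$ with $|\F_r|\le r$. Since $\pr(\varrho>r)\le\pr(|\F_r|>r)$ for $r\in\D$, Theorem \ref{t:char} gives $\varrho\in L^2$. From $|K_{s,2s}|\le Csw_s$ and \eqref{e:w3},
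\[
|\F_{s,2s}(0)|\le Cs(M+Y_s),\qquad Y_s:=\int\big(s^{-d}\mu(B(y,s))-M\big)_+w_s(y)\,\md y .
\]
By assumption and stationarity, $\sum_{s\in\D}s\|Y_s\|_2<\infty$. Hence
\[
|\F_1|\le|\F_\varrho|+\sum_{s\in\D,\ s<\varrho}|\F_{s,2s}(0)|\le C(1+M)\varrho+C\sum_{s\in\D}sY_s
\]
belongs to $L^2$.

By the second step above and stationarity, $\F_{1,R}(y)\to\F_1(y)$ in $L^q$, uniformly in $y$. So \eqref{e:smooth} gives $\F_r=\int\varphi_r(y)\F_1(y)\,\md y$ for $r\ge2$. Thus $\F_{1,r}(0)=\F_1-\F_r$ is bounded in $L^2$ as $r\to\infty$. By \eqref{e:L2} and Fatou's lemma, $\int_{0<|k|<1/2}|k|^{-2}\,\Sp(\md k)<\infty$. Finally, $\mu(\varphi_R)$ is Cauchy in $L^2$ by \eqref{e:spec}, and its limit is the density, which equals $1$. So its variance tends to $0$, and $\Sp(\{0\})=0$. Hence $\En(1)<\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} and of the corollaries}\label{s:spectral}

\begin{proof}[Proof of Theorem \ref{t:main}]
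Since $\En(1)<\infty$, we have $\Sp(\{0\})=0$ and $\En(r)\to0$. By \eqref{e:spec}, $\mu(\varphi_R)\to1$ in $L^2$, so the density is $1$ by \eqref{e:dens}. By \eqref{e:L2}, $\F_{1,R}(0)$ is Cauchy in $L^2$. Thus $\mu$ has a field and $\E|\F_r|^2\le\En(r)$. We claim that
\begin{equation}\label{e:strong}
\sum_{r\in\D,\ r\ge t}r^2\,\pr(|\F_r|>r)\le C\,\En(t),\qquad t\ge1.
\end{equation}
As $\En$ is non-increasing, we may assume $t\in\D$. Chebyshev's inequality bounds the term $r=t$. Let $\kappa=\int|\varphi|$ and $Y=|\F_{t,R}(0)|$. For $2t\le r\le R/2$, \eqref{e:smooth} gives
\[
|\F_{r,R}(0)|\le\frac r2+\int|\varphi_r(y)|\,|\F_{t,R}(y)|\,\1\Big[|\F_{t,R}(y)|>\frac r{2\kappa}\Big]\md y .
\]
By Markov's inequality and stationarity,
\[
\pr(|\F_{r,R}(0)|>r)\le\frac{2\kappa}r\,\E\big(Y\1[r<2\kappa Y]\big).
\]
Since $\sum_{r\in\D}r\1[r<2\kappa Y]\le4\kappa Y$, we obtain from \eqref{e:L2}
\[
\sum_{r\in\D,\ 2t\le r\le R/2}r^2\,\pr(|\F_{r,R}(0)|>r)\le8\kappa^2\,\E Y^2\le8\kappa^2\,\En(t).
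\]
Fatou's lemma, as $R\to\infty$, proves \eqref{e:strong}.

Theorem \ref{t:field} now applies. With $C_2$ the constant in \eqref{e:field},
\begin{align*}
\E\big(X^2\1[X>C_2t]\big)&\le\sum_{j\ge0}(2^{j+1}C_2t)^2\,\pr(X>2^jC_2t)\\
&\le C\sum_{r\in\D,\ r\ge t}\pr(|\F_r|>r)\sum_{j\ge0:\ 2^jt\le r}(2^jt)^2\le C\,\En(t).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:spec} and \ref{c:beta}]
In Corollary \ref{c:spec}(1), summing over dyadic annuli gives $\En(t)=O(t^{2-a})$, and \eqref{e:main} gives $\pr(X>Ct)\le Ct^{-2}\En(t)$. In (2), the case $p=2$ is \eqref{e:main} with $t=1$. For $p>2$, multiply \eqref{e:main} by $t^{p-3}$, integrate over $t\ge1$ and apply Fubini's theorem on both sides. In (3), $\En(2/\varepsilon)=0$.

If $\beta$ is integrable, $S$ is bounded, so Corollary \ref{c:spec}(1) applies with $a=d$ when $d\ge3$. If moreover $\mu$ is HU, \eqref{e:sf} gives $S(k)\le\int(1-\cos(k\cdot x))\,|\beta|(\md x)$. For $0<\alpha<2$, the integral $\int_{\R^d}(1-\cos(k\cdot x))|k|^{-d-\alpha}\md k$ is a finite multiple of $|x|^\alpha$, so Corollary \ref{c:spec}(2) applies with $p=d+\alpha$. For $\alpha=2$ we have $S(k)=O(|k|^2)$, and Corollary \ref{c:spec}(1) applies with $a=d+2$.
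\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dpp}]
The variable $\mu(B_s)$ is distributed as a sum of independent Bernoulli variables \cite[Section 4.5]{HKPV}, so $\E e^{\mu(B_s)}\le e^{(e-1)\pi s^2}$. As $x_+^2\le2e^x$, we get $\E(\mu(B_s)-2\pi s^2)_+^2\le2e^{-(3-e)\pi s^2}$. Thus Theorem \ref{t:crowd} applies with $M=2\pi$.

The RPCM is non-positive, and its total mass is at least $-1$ because number variances are non-negative. So
\[
S(k)=\big(1+\beta(\R^2)\big)+\int(1-\cos(k\cdot x))\,|\beta|(\md x)
\]
is a sum of two non-negative terms. In the plane, $\int_{|k|\le1}|k|^{-2}\md k=\infty$ and $\int_{|k|\le1}(1-\cos(k\cdot x))|k|^{-2}\md k\asymp\ln(1+|x|^2)$. Hence $\En(1)<\infty$ exactly under the two stated conditions.
\end{proof}

\subsection{Proof of Theorem \ref{t:gin}}\label{s:gin}

All we need from the two models is the following moment bound.

\begin{lemma}\label{l:mom}
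For the Ginibre ensemble and for the zeros of the GEF,
\[
\|\mu(\varphi_s)-1\|_q\le C\sqrt q\,s^{-2}\qquad\text{whenever }s\ge1,\ 2\le q\le s^4 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:gin}]
By \eqref{e:repro}, $\F_{s,2s}=K_{s,2s}*(\mu*\varphi_{s/2}-1)$. Also $\int|K_{s,2s}|\le Cs$. Lemma \ref{l:mom} and stationarity give $\|\F_{s,2s}(0)\|_q\le C\sqrt q/s$ for $2\le q\le(s/2)^4$. The density is $1$ by the lemma and \eqref{e:dens}. Summing over $s\in\D$ with $s\ge r$, we see that $\mu$ has a field and that, for some constant $C_3\ge2$,
\[
\|\F_r\|_q\le C_3\sqrt q/r,\qquad2\le q\le(r/2)^4 .
\]
For large $r$ we may take $q=r^4/(eC_3)^2$. Then
\[
\pr(|\F_r|>r)\le(C_3\sqrt q\,r^{-2})^q=e^{-q}=e^{-cr^4},
\]
and Theorem \ref{t:field} gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:mom}]
\underline{Ginibre ensemble.} By Kostlan's theorem \cite[Section 4.7]{HKPV}, the set of moduli of the points has the law of $\{|g_k|/\sqrt\pi:\ k\ge1\}$, where the $g_k$ are independent standard complex Gaussian vectors in $\mathbb C^k$. The probability that $|g_k|^2<\pi s^2$ equals the probability that a Poisson variable of mean $\pi s^2$ is at least $k$. For $k\ge e^2\pi s^2$ this is at most $(e\pi s^2/k)^k\le e^{-k}$. If $\mu(B_s)\ge2n$, at least $n$ indices $k>n$ contribute. So, for integers $n\ge e^2\pi s^2$,
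\[
\pr(\mu(B_s)\ge2n)\le\Big(\sum_{k>n}e^{-k}\Big)^n\le e^{-n^2}.
\]
Hence $\|\mu(B_s)\|_q\le C(s^2+\sqrt q)\le Cs^2$, and $\|\mu(w_s)\|_q\le C$ by \eqref{e:w3}.

The Maurey--Pisier inequality \cite{Pisier} states that a smooth Lipschitz function $H$ of a standard Gaussian vector satisfies $\|H-\E H\|_q\le C\sqrt q\,\|\nabla H\|_q$ for $q\ge2$, with a universal constant. Write $\varphi_s(x)=\Phi(|x|)$ and apply it to $H_n=\sum_{k\le n}\Phi(|g_k|/\sqrt\pi)$. The variable $|\nabla H_n|^2$ is stochastically dominated by $\mu(|\nabla\varphi_s|^2)\le Cs^{-4}\mu(w_s)$. So $\|H_n-\E H_n\|_q\le C\sqrt q\,s^{-2}$. As $n\to\infty$, $H_n$ converges almost surely and in $L^1$ to a copy of $\mu(\varphi_s)$, and Fatou's lemma concludes.

\smallskip
\noindent\underline{Zeros of the GEF.} Let $G^*(z)=G(z)e^{-\pi|z|^2/2}$ and $U=\ln|G^*|$. Each $G^*(z)$ is a standard complex Gaussian variable, and $|\E\, G^*(z)\overline{G^*(z')}|=e^{-\pi|z-z'|^2/2}$. We have $\Delta U=2\pi(\mu-\Leb)$, and $\E|U(z)|$ is a finite constant. Hence, almost surely,
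\begin{equation}\label{e:pot}
|\mu(\varphi_s)-1|=\frac1{2\pi}\Big|\int U\,\Delta\varphi_s\Big|\le Cs^{-2}\int|U|\,w_s .
\end{equation}
We now use the almost independence of well separated values of $G^*$, in the spirit of \cite{NSV,Tsirelson}. Let $z_1,\dots,z_n$ be distinct points of a translate of $2\Z^2$. Since $\sum_{m\in\Z^2\setminus\{0\}}e^{-2\pi|m|^2}<1/2$, the covariance matrix of $(G^*(z_i))_{i\le n}$ has its spectrum in $[1/2,2]$. The joint density at $g\in\mathbb C^n$ is thus at most $(2/\pi)^ne^{-|g|^2/2}$, and
\[
\E\exp\sum_{i\le n}|U(z_i)|\le\Big(\frac2\pi\int_{\mathbb C}\max(|z|,|z|^{-1})\,e^{-|z|^2/2}\,\Leb(\md z)\Big)^n\le e^{Cn}.
\]
Any ball $B(y,s)$ lies in an axis-parallel square $Q$ of side $2\lceil s\rceil$, and $\frac14\int_Q|U|$ is an average of such sums with $n=\lceil s\rceil^2$. By Jensen's inequality, $\E\exp(\frac14\int_Q|U|)\le e^{Cs^2}$. Therefore
\[
\Big\|\int_{B(y,s)}|U|\,\Big\|_q\le C(s^2+q).
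\]
With \eqref{e:pot} and \eqref{e:w3}, this gives $\|\mu(\varphi_s)-1\|_q\le Cs^{-2}(1+q/s^2)$. Finally $q/s^2\le\sqrt q$ because $q\le s^4$.
\end{proof}

\end{document}
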